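\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\begin{abstract}
Thompson proved that if a toroidal 3-manifold has a thin Heegaard splitting, then either some essential surface meets a minimal genus Heegaard surface in at most four essential curves, or an essential torus bounds a Seifert-fibered space over the disk with two exceptional fibers. We show that the first conclusion always holds, and that four is best possible. We also extend the theorem from tori to essential surfaces of every genus $h\geq 2$, with the bound $6h-6$. Neither bound depends on the Heegaard genus.
\end{abstract}

\title{Essential surfaces and thin Heegaard splittings}
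\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Haken \cite{H}, a 3-manifold that contains an essential sphere contains one meeting a given Heegaard surface in a single curve. We ask how many curves are needed for essential surfaces of positive genus, and we look for bounds that do not involve the genus of the splitting.

Haken's theorem was extended to two-sided projective planes by Ochiai \cite{O}, and to non-separating tori in genus two splittings by Kobayashi \cite{K1}. Kobayashi also classified the genus two manifolds with non-trivial torus decomposition \cite{K2}. For a strongly irreducible splitting of any genus, the curves of intersection can be made essential \cite{K3,S}. Their number is harder to control. Derby-Talbot \cite{DT} gave, for each $n$, an essential torus and a Heegaard surface that must meet in at least $n$ curves.

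The result closest to ours is due to Thompson \cite[Theorem 1]{T}. Suppose that $M$ contains an essential torus, and that a minimal genus Heegaard splitting of $M$ is thin in the sense of \cite{ST}. She showed that some essential surface meets a minimal genus Heegaard surface in at most four essential curves, unless an essential torus in $M$ bounds a Seifert-fibered space over the disk with two exceptional fibers. This gives no bound for manifolds containing such a Seifert-fibered space, or for atoroidal Haken manifolds. We obtain a bound for both.

\begin{Thm}\label{Main}
Let $F$ be a strongly irreducible Heegaard surface of minimal genus in a closed orientable 3-manifold $M$, and let $S\subset M$ be an essential surface of genus $h\geq 1$. Then at least one of the following is true:
\begin{enumerate}
\item[i.] Some essential surface $G$ meets some minimal genus Heegaard surface in at most $4$ curves, all essential.
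\item[ii.] The splitting given by $F$ is not thin.
\item[iii.] $h\geq 2$, and $S$ itself meets some minimal genus Heegaard surface in at most $6h-6$ curves, all essential.
\end{enumerate}
\end{Thm}

For $h=1$ only (i) and (ii) remain, which is Thompson's theorem without its exceptional case. The number $4$ cannot be lowered (Proposition \ref{Sharp}). If we count disks, as in Haken's theorem, the bounds are halved.

\begin{Cor}\label{Disks}
Suppose that a closed orientable 3-manifold has a thin Heegaard splitting and contains an essential surface of genus $h$. Then some essential surface meets one handlebody of some minimal genus splitting in at most $\max\{2,3h-3\}$ components, all of them disks.
\end{Cor}

We do not know whether $6h-6$ is optimal, or whether alternative (ii) can be dropped.

Two ideas in the proof come from \cite{T}: surgering the Heegaard surface along an annulus, and combining thinness with the work of Casson and Gordon to prove incompressibility. There they are applied to an annulus in one handlebody and a suitable pair of disks in the other, and the Seifert-fibered exception arises in the search for that pair. We add a second way to change the splitting, which trades a handle for a spanning arc of the annulus. With both moves available, a single disk is enough.

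\subsection{Outline of the paper}
Section 2 fixes terminology and states the results we quote. Theorem \ref{Main} and Corollary \ref{Disks} are proved in Section 3. Section 4 gives an example in which four curves are needed.

\section{Background and Definitions}

Manifolds and surfaces are compact and orientable, and $M$ is closed and connected. We write $\eta(X)$ for a thin closed regular neighborhood of $X$, and $N|X$ for the closure of $N-\eta(X)$. An \emph{essential surface} in $M$ is a closed connected incompressible surface of positive genus. Such a surface is $\pi_1$-injective, so it does not lie in a handlebody. A curve of intersection with a Heegaard surface is \emph{essential} if it is essential in both surfaces. This is equivalent to being non-trivial in $\pi_1(M)$.

\subsection{Heegaard splittings}
We use Heegaard splittings $N=H\cup C$ in which $H$ is a handlebody and $C$ is a compression body with $\partial_+C=\partial H$ and $\partial_-C=\partial N$. For $M$ both pieces are handlebodies, and we write $(H_1,H_2,F)$. A \emph{meridian disk} of either piece is a compressing disk for the Heegaard surface in that piece. The splitting is \emph{weakly reducible} if the two pieces have disjoint meridian disks, and \emph{strongly irreducible} otherwise.

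We use the following known results.
\begin{enumerate}
\item[(F1)] If $M$ has a strongly irreducible Heegaard surface $F$ of genus at least two, then $M$ is irreducible \cite{H}. Moreover, $F$ can be isotoped to meet any given essential surface only in essential curves (\cite[Lemma 6]{S}; see also \cite[Lemma 2.11]{SS}).
\item[(F2)] If $\partial N$ is compressible in $N=H\cup C$ and $C$ is not a product, then the splitting is weakly reducible. This is a consequence of Haken's lemma for disks \cite[Lemma 1.1]{CG}.
\item[(F3)] Let $\gamma$ be a simple closed curve on the boundary of a handlebody $H$ of genus at least two. If $\partial H-\gamma$ is incompressible in $H$, then attaching a 2-handle along $\gamma$ gives a manifold with incompressible boundary \cite{J2}.
\item[(F4)] A properly embedded incompressible surface in a handlebody cuts it into handlebodies. Unless the surface is a union of disks, it has a boundary compressing disk, which meets it only in one essential arc (see \cite{J1}).
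\end{enumerate}
Suppose the surface in (F4) is $S\cap H_2$, with $S$ closed. Pushing $F$ across the boundary compressing disk transfers a neighborhood of the arc from $S\cap H_2$ to $S\cap H_1$. This is Jaco's isotopy of type A \cite{J1}, and we call it a \emph{boundary compression}.

\subsection{Thin position for 3-manifolds}
We follow Scharlemann and Thompson \cite{ST}. The complexity $c(\Sigma)$ of a closed surface is the sum of $2\,\mathrm{genus}-1$ over its components other than spheres. Attaching a 2-handle or a 3-handle to a 3-manifold never raises the complexity of its boundary. A 2-handle attached along an essential curve lowers it.

Build $M$ from 0-handles, then alternating batches of 1-handles and 2-handles, and finally 3-handles. The \emph{width} of this decomposition lists, in non-increasing order, the complexities of the boundaries seen after each batch of 1-handles. A decomposition is \emph{thin} if its width is lexicographically least.

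A Heegaard splitting of genus $g\geq2$ has width $\{2g-1\}$. It is therefore thin exactly when $M$ has no decomposition whose complexities are all at most $2g-2$. In that case $g$ is the minimal genus, and every genus $g$ splitting of $M$ is thin.

\section{Proof of Theorem 1}

Throughout this section $M$ contains an essential surface $S$ and has a thin Heegaard splitting of genus $g$. Necessarily $g\geq 2$.

We will choose a genus $g$ splitting for which $S\cap H_2$ is as simple as possible. Then $H_2$ has a meridian disk disjoint from $S$. If $S\cap H_1$ has an annular component, Lemma \ref{Key} uses this annulus and this disk to produce either the surface $G$ or a simpler splitting. If it has none, the Euler characteristic of $S$ bounds the number of curves. Two lemmas prepare for Lemma \ref{Key}. One recognizes essential surfaces, and the other puts them in good position.

\begin{Def}
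A 3-manifold is \emph{low} if it can be built from the empty set by attaching handles one at a time, with indices in any order, so that its boundary has complexity at most $2g-2$ after every step.
\end{Def}

We record three consequences of the definition.
\begin{enumerate}
\item[(a)] A handlebody of genus less than $g$, with any 2-handles and 3-handles attached, is low.
\item[(b)] A manifold with a weakly reducible genus $g$ splitting $H\cup C$ is low. Indeed, let $\Delta\subset H$ and $\Delta'\subset C$ be disjoint meridian disks. Build $H|\Delta$, attach the 2-handle $\eta(\Delta')$, and then attach the 1-handle $\eta(\Delta)$. The boundary is now $\partial H$ compressed along $\Delta'$, and only 2-handles and 3-handles remain.
\item[(c)] $M$ is not low. Otherwise we could move the 0-handles to the start and the 3-handles to the end, changing the intermediate boundaries only by spheres, and contradict thinness. It follows that $M$ is not the union of two low manifolds along their common boundary, since we could turn the handles of one upside down.
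\end{enumerate}
By (b) and (c), every genus $g$ splitting of $M$ is strongly irreducible. By (F1), $M$ is irreducible.

\begin{Lem}\label{Inc}
Let $N\subset M$ be a low submanifold whose boundary is non-empty, contains no sphere, and is incompressible in $N$. Suppose that $H\subset M$ is a handlebody of genus at most $g$ whose exterior is obtained by attaching 1-handles to the disjoint union of $N$ and some (possibly no) handlebodies. Then every component of $\partial N$ is essential in $M$.
\end{Lem}

\begin{proof}
Shrink $N$ slightly. The region $C$ between $N$ and $H$ is then a compression body with $\partial_+C=\partial H$ and $\partial_-C=\partial N$. Put $N'=H\cup C$. By (c), $N'$ is not low. So $H$ has genus $g$ by (a), and the splitting $H\cup C$ is strongly irreducible by (b). Since $c(\partial N)\leq 2g-2$, the compression body $C$ is not a product. By (F2), $\partial N$ is incompressible in $N'$. Being incompressible to both sides, it has only essential components.
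\end{proof}

\begin{Lem}\label{Two}
Let $(H_1,H_2,F)$ be a genus $g$ splitting of $M$, and let $G$ be an essential surface. If $G\cap H_2$ is one disk, or two parallel meridian disks, then $G$ can be isotoped to meet $F$ in at most four curves, all essential.
\end{Lem}

\begin{proof}
A single disk is also a meridian disk, since otherwise $G$ could be pushed into $H_1$.

The surface $G_1=G\cap H_1$ is incompressible in $H_1$. For the boundary of a compressing disk would bound a disk in $G$ containing one or two components of $G\cap H_2$. If it contained one, the boundary of that component would bound a disk in $H_1$, contrary to strong irreducibility. If it contained two, then $G$ could be isotoped into $H_1$, because $M$ is irreducible.

Choose a meridian disk $\Delta$ of $H_1$ that minimizes $(|\partial\Delta\cap G|,|\Delta\cap G|)$ lexicographically. By the usual innermost disk and outermost arc surgeries, $\Delta\cap G$ consists of arcs that are essential in $G_1$. By strong irreducibility it is non-empty.

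If $G\cap H_2$ is one disk, boundary compress along an arc that is outermost in $\Delta$. Then $G\cap H_2$ becomes an annulus whose core is essential in $G$, and we have two essential curves.

Now let $G\cap H_2=D_+\cup D_-$, and let $R\subset F$ be the annulus between $\partial D_+$ and $\partial D_-$. By minimality, $\partial\Delta$ meets $R$ only in spanning arcs. Give each arc of $\Delta\cap G$ the type $(++)$, $(--)$ or $(+-)$ according to its endpoints. If some outermost arc has type $(+-)$, boundary compressing along it turns $G\cap H_2$ into one disk, and we are done. So assume that none does.

We claim that there are arcs $\alpha_+$ and $\alpha_-$, of types $(++)$ and $(--)$, along which we can boundary compress in succession. This is clear if both types occur among the outermost arcs. Otherwise we may assume that all outermost arcs have type $(--)$. Since $\partial\Delta$ meets $\partial D_+$, not every arc is outermost. Hence the tree dual to the arcs has a non-leaf vertex with at most one non-leaf neighbor. The corresponding region $\Omega\subset\Delta$ is bordered by $k\geq2$ arcs, at most one of which is not outermost.

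Let $\alpha_-$ be an outermost arc bordering $\Omega$. The outermost disk it cuts off meets $F$ in an arc with both ends on $\partial D_-$, so this arc lies outside $R$. Therefore the two segments of $\Omega\cap\partial\Delta$ that start at the ends of $\alpha_-$ cross $R$ and end on $\partial D_+$. No outermost arc has an endpoint there, so both segments end on the one arc $\alpha_+$ of $\Omega$ that is not outermost. Thus $\Omega$ is a rectangle between $\alpha_-$ and $\alpha_+$, and $\alpha_+$ has type $(++)$. After boundary compressing along $\alpha_-$, the arc $\alpha_+$ is outermost. This proves the claim.

After the two boundary compressions, $G\cap H_2$ consists of the two annuli $D_\pm\cup\eta(\alpha_\pm)$. Suppose that the core of the first is inessential in $G$. Then $\alpha_+$ cuts a disk from $G-\operatorname{int}D_+$. This disk contains $D_-$, because $\alpha_+$ is essential in $G_1$. So $\alpha_-$ lies in an annulus in $G_1$, with both ends on the boundary component $\partial D_-$ of that annulus. This makes $\alpha_-$ inessential in $G_1$, a contradiction. The same argument applies to the second annulus, so all four curves are essential.
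\end{proof}

\begin{Def}\label{Moves}
Let $(H_1,H_2,F)$ be a genus $g$ splitting of $M$. Let $A\subset H_1$ be a properly embedded annulus whose core is non-trivial in $\pi_1(M)$, and let $D$ be a meridian disk of $H_2$ disjoint from $\partial A$.

Let $W$ be the component of $H_1|A$ that contains $\partial D$. Let $V$ be the union of the components of $H_2|D$ that meet $\partial A$. Let $V'=V\cup\tau$, where $\tau\subset\eta(A)=A\times[-1,1]$ is the 1-handle obtained by thickening a neighborhood in $A$ of a spanning arc.
\end{Def}

Both $W$ and $V'$ are connected handlebodies. Passing to $W$ is the annulus surgery of \cite{T}, and passing to $V'$ is the additional move.

\begin{Lem}\label{Key}
In the situation of Definition \ref{Moves}, at least one of the following is true:
\begin{enumerate}
\item[1.] Some essential surface meets $F$ in at most four curves, all essential.
\item[2.] $\partial W$ is a Heegaard surface of genus $g$.
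\item[3.] $\partial V'$ is a Heegaard surface of genus $g$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $H_1|A=W\sqcup W^*$ and $H_2|D=V\sqcup V^*$. Each of $W^*$ and $V^*$ is empty or a handlebody of positive genus. Put
\[
Z_1=\eta(A)\cup W^*,\qquad Z_2=\eta(D)\cup V^*.
\]
If $W^*$ is empty, then $W$ has genus $g$. Otherwise the genera of $W$ and $W^*$ add up to $g+1$. The same holds for $V'$ and $V^*$. Hence:
\begin{itemize}
\item $W$ has genus at most $g$, with equality exactly when $Z_1$ is a solid torus;
\item $V'$ has genus at most $g$, with equality exactly when $Z_2$ is $\eta(D)$ or a solid torus.
\end{itemize}
As $g$ is minimal, conclusion 2 or 3 holds as soon as the exterior of $W$ or of $V'$, respectively, is a handlebody.

We have $Z_1\cap F\subset\partial V$ and $Z_2\cap F\subset\partial W$. So $M$ is the union, along their common boundary, of
\[
L=V\cup Z_1\qquad\text{and}\qquad E=W\cup Z_2 .
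\]
The manifold $L$ is obtained from $V'$ by attaching the 2-handle $\overline{\eta(A)-\tau}$ and then gluing in $W^*$ along its whole boundary. Likewise, $E$ is obtained from $W$ by attaching the 2-handle $\eta(D)$ and then gluing in $V^*$. Gluing in a handlebody amounts to attaching 2-handles and a 3-handle. Viewing the two named 2-handles from the other side, we see that
\begin{equation}\label{ext}
\begin{aligned}
\overline{M-W}&=(L\sqcup V^*)\cup(\text{a 1-handle}),\\
\overline{M-V'}&=(E\sqcup W^*)\cup(\text{a 1-handle}).
\end{aligned}
\end{equation}

Assume that all three conclusions fail.

\medskip
\noindent\emph{Step 1: If $W$ has genus $g$, then $V'$ has genus $g$ and $\partial L$ is incompressible in $L$.}

Here $Z_1$ is a solid torus. The surface $R=Z_1\cap V$ is one annulus if $A$ separates $H_1$. Otherwise it is two annuli, both longitudinal in $Z_1$. In either case the cores are non-trivial in $M$.

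As long as $\partial V-R$ is compressible in $V$, cut along a compressing disk and discard any component that misses $R$. A discarded component has positive genus, so each step raises the Euler characteristic. The process ends with a union $V_0$ of one or two handlebodies, each meeting $R$, such that $\partial V_0-R$ is incompressible in $V_0$. Put $L_0=V_0\cup Z_1$. By \eqref{ext}, the exterior of $W$ is obtained from $L_0$ and some handlebodies by attaching 1-handles. Since conclusion 2 fails, $L_0$ is not a handlebody.

We claim that $\partial L_0$ is incompressible in $L_0$. If not, take a compressing disk that meets $R$ minimally. It meets $R$ only in spanning arcs. It does meet $R$, because $\partial V_0-R$ and $\partial Z_1-R$ are incompressible in $V_0$ and $Z_1$. An outermost arc cuts off a disk $\Delta$, in $Z_1$ or in $V_0$, that meets $R$ in one spanning arc of one component $R_1$.

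If $\Delta\subset Z_1$, then $R=R_1$ is longitudinal in $Z_1$, and $L_0\cong V_0$ is a handlebody. Suppose instead that $\Delta$ lies in a component $U$ of $V_0$. The frontier in $U$ of a neighborhood of $R_1\cup\Delta$ is a disk that misses $R$, so its boundary bounds a disk in $\partial U-R$. Hence $U$ is a solid torus, $U\cap R=R_1$, and $R_1$ is longitudinal in $U$. Deleting $U$ therefore does not change the homeomorphism type of $L_0$. What remains is either $Z_1$, or a handlebody glued to $Z_1$ along an annulus longitudinal in $Z_1$. Again $L_0$ is a handlebody. These contradictions prove the claim.

The surface $\partial L_0$ consists of $\partial V_0-R$ together with one or two parallel copies of $A$. Push the interior of the first part into the interior of $H_2$. Then
\begin{equation}\label{four}
\text{$\partial L_0$ meets $F$ in at most four curves, all non-trivial in $M$.}
\end{equation}
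Each component of $\partial L_0$ contains one of these curves, so none is a sphere.

If $L_0$ were low, Lemma \ref{Inc} with $H=W$ would give conclusion 1. So $L_0$ is not low. But $L_0$ is obtained from the handlebody $V_0\cup\tau$ by attaching 2-handles and 3-handles, so by (a) this handlebody has genus at least $g$. It follows that no cut was made and that $V'$ has genus $g$. In particular $L_0=L$, which completes Step 1.

\medskip
\noindent\emph{Step 2: If $V'$ has genus $g$, then $W$ has genus $g$ and $\partial E$ is incompressible in $E$.}

If $Z_2=\eta(D)$, put $D'=D$. If $Z_2$ is a solid torus, let $D'$ be a meridian disk of $Z_2$ with boundary in $F$; then $Z_2|D'$ is a ball meeting $W\cup\eta(D')$ in a disk. In both cases $D'$ is a meridian disk of $H_2$, and $E$ is isotopic to $W\cup\eta(D')$. By strong irreducibility, $\gamma=\partial D'$ bounds no disk in $H_1$.

As long as $\partial W-\gamma$ is compressible in $W$, cut along a compressing disk and keep the component containing $\gamma$. Because $\gamma$ bounds no disk in $H_1$, each step lowers the genus and leaves $\gamma$ essential in the boundary. We reach a handlebody $W_0$ of positive genus in which $\partial W_0-\gamma$ is incompressible. Put $E_0=W_0\cup\eta(D')$. By \eqref{ext}, the exterior of $V'$ is obtained from $E_0$ and some handlebodies by attaching 1-handles.

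If $W_0$ is a solid torus, then $\partial E_0$ is a sphere, and so bounds a ball in $M$. This ball is $E_0$, since otherwise $M$ would have genus at most one. Then the exterior of $V'$ is a handlebody, which is conclusion 3. So $W_0$ has genus at least two. Thus $\partial E_0$ contains no sphere, and by (F3) it is incompressible in $E_0$.

Suppose that $W_0$ has genus less than $g$. Then $E_0$ is low, and Lemma \ref{Inc} with $H=V'$ shows that the components of $\partial E_0$ are essential. Push $\partial W_0-\eta(\gamma)$ into the interior of $H_1$. Each component of $\partial E_0$ then meets $H_2$ in one or two parallel copies of $D'$, and Lemma \ref{Two} gives conclusion 1. Therefore $W_0$ has genus $g$. So $W_0=W$ and $E_0$ is isotopic to $E$, which completes Step 2.

\medskip
If $W$ and $V'$ both had genus less than $g$, then $E$ and $L$ would both be low, contrary to (c). So one of the two steps applies, and then so does the other. Hence $\partial L=\partial E$ is incompressible to both sides, and its components are essential. Since $L=L_0$, statement \eqref{four} gives conclusion 1. This contradiction proves the lemma.
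\end{proof}

\smallskip
\noindent\emph{Conclusion of proof of Theorem \ref{Main}.}
We are assuming that (ii) fails. Assume that (i) fails too. Consider all genus $g$ splittings $(H_1,H_2,F)$ of $M$ for which $F$ meets $S$ transversely in essential curves. They exist by (F1). For each of them, the components of $S\cap H_1$ and $S\cap H_2$ are $\pi_1$-injective in $M$, and none is a disk. Choose one that lexicographically minimizes the pair of non-negative integers
\[
\bigl(-\chi(S\cap H_2),\ |S\cap F|\bigr).
\]
No component of $S\cap H_2$ has positive Euler characteristic, so minimality implies:
\begin{enumerate}
\item[$(*)$] There is no genus $g$ splitting $(H_1',H_2',F')$, transverse to $S$, such that $S\cap H_2'$ is a proper subcollection of the components of $S\cap H_2$.
\end{enumerate}

By (F4), $S\cap H_2$ has a boundary compressing disk $\delta$. Let $B$ be the component that $\delta$ meets. Suppose that $B$ is not an annulus. Then the boundary compression creates no disk component in $H_2$. It creates none in $H_1$ either, since every component there still contains a curve essential in $S$. So all curves remain essential, while $-\chi(S\cap H_2)$ drops by one. This contradicts minimality, and so $B$ is an annulus.

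The annulus $B$ is not boundary parallel in $H_2$. Otherwise, removing from $H_2$ a neighborhood of the region of parallelism would contradict $(*)$.

Call the side of $S$ from which $\delta$ meets $B$ the positive side. Let $Q$ be the union of a thin collar on the positive side of $B$ and a thin neighborhood of $\delta$ on that side. Then $Q$ is a solid torus, $Q\cap S=B$, and $B$ is longitudinal in $Q$. The frontier of $Q$ in $H_2$ consists of $B$ and a disk $D$ disjoint from $S$. Since $B$ is incompressible and not boundary parallel, $D$ is a meridian disk of $H_2$.

Suppose that some component $A$ of $S\cap H_1$ is an annulus. Apply Lemma \ref{Key} to $A$ and $D$, with neighborhoods so thin that $\eta(A)\cap S=A$ and $\eta(D)\cap S=\emptyset$. Conclusion 1 is excluded, because (i) fails.

If conclusion 2 holds, then $W$ and $H_2\cup Z_1$ form a genus $g$ splitting, and $Z_1$ is a solid torus. The components of $S\cap Z_1$ are $\pi_1$-injective and are not disks, so they are annuli. Hence $\chi(S\cap(H_2\cup Z_1))=\chi(S\cap H_2)$. But the curves of $S\cap\partial W$ are among those of $S\cap F$ and do not include $\partial A$. This contradicts minimality.

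If conclusion 3 holds, isotope $V'$ by shrinking the 1-handle $\tau$ until it lies on the negative side of $A$ in $\eta(A)$. It then misses both $S$ and $Q$. So $S\cap V'=S\cap V$ is a union of components of $S\cap H_2$. By $(*)$, it includes $B$. But $B$ is parallel across $Q$ to an annulus in $\partial V$ that misses the feet of $\tau$, so $B$ is boundary parallel in $V'$. Removing a neighborhood of the region of parallelism from $V'$ contradicts $(*)$.

Thus every component $P$ of the non-empty surface $S\cap H_1$ has $\chi(P)<0$. In particular $|\partial P|\leq 2-\chi(P)\leq-3\chi(P)$. Since $\chi(S\cap H_2)\leq0$, we conclude that $h\geq2$ and
\[
|S\cap F|\leq-3\chi(S\cap H_1)\leq-3\chi(S)=6h-6 .
\]
This is (iii). \qed

\begin{proof}[Proof of Corollary \ref{Disks}]
Cutting a surface along an essential arc does not increase the sum of its first Betti number $b_1$ and its number of disk components. So if a closed surface meets one of the handlebodies in an incompressible surface $P$ with no disk components, then repeated boundary compressions turn $P$ into at most $b_1(P)$ disks.

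Run the argument above with the same minimal splitting. If $S\cap H_1$ has an annular component, then conclusions 2 and 3 of Lemma \ref{Key} are excluded by minimality alone. The proof of that lemma then produces an essential surface that meets $H_1$ in at most two incompressible annuli, or $H_2$ in at most two disks. Either way we obtain at most two disks.

If $S\cap H_1$ has no annular component, then $h\geq 2$. Moreover, disjoint essential curves in $S\cap H_2$ that are parallel in $S$ are already parallel in $S\cap H_2$. Each component $P$ of $S\cap H_2$ contains at least $b_1(P)$ disjoint, non-trivial, pairwise non-parallel curves. For an annulus take the core. Otherwise, if $P$ has genus $p$ and $q$ boundary curves, take a pants decomposition together with the boundary, which has $3p-3+2q\geq 2p+q-1$ curves. Hence $b_1(S\cap H_2)\leq3h-3$.
\end{proof}

\section{Four curves are needed}

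\begin{Prop}\label{Sharp}
There is a closed orientable toroidal 3-manifold with a thin, strongly irreducible splitting of genus two, in which an essential surface that meets a genus two Heegaard surface in essential curves meets it in at least four.
\end{Prop}

\begin{proof}
We use a manifold from Kobayashi's list \cite{K2}. Let $X$ be the exterior of the figure-eight knot, with meridian $\mu$ and longitude $\lambda$. Its closed incompressible surfaces are boundary parallel, it contains no essential annulus, and its boundary slopes are $0$ and $\pm4$ \cite{HT}.

Let $Y$ be the orientable twisted $I$-bundle over the Klein bottle. Its closed orientable incompressible surfaces are boundary parallel. Its orientable essential surfaces with boundary are the vertical annuli of its two Seifert fibrations. The fibration over the M\"obius band gives a non-separating annulus, of slope $m$. The fibration over the disk gives an annulus of slope $d$, which cuts $Y$ into two solid tori and winds twice around each. The slopes $m$ and $d$ meet once.

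Form $M=X\cup_T Y$ by identifying $\mu$ with $m$ and $\mu+\lambda$ with $d$. Then $M$ is irreducible and $T$ is essential. No boundary slope of $X$ matches one of $Y$. So every essential surface in $M$ can be isotoped off $T$, and is then parallel to $T$.

A bridge sphere cuts $X$ into two genus two handlebodies. Each consists of collars of two meridional annuli in $T$, joined by a 1-handle. Two parallel annuli of slope $m$ cut $Y$ into two solid tori, each meeting $T$ in two annuli. Matching these pieces gives a genus two splitting of $M$.

This splitting is thin. In a decomposition with all complexities at most $2$, every intermediate boundary consists of spheres and tori. By induction on the handles, each component of each stage is then a connected sum of balls, solid tori, and closed manifolds of genus at most one. This is impossible for $M$. Being thin, the splitting is strongly irreducible and of minimal genus.

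Suppose that a genus two splitting $(H_1,H_2,F)$ meets $T$ in fewer than four curves, all essential. The number is even and positive, so it is two. The Euler characteristics of $F\cap X$ and $F\cap Y$ are even and non-positive, with sum $-2$. So one of these surfaces is an annulus. This annulus is essential, because $T$ cannot be isotoped off $F$. Hence it lies in $Y$, and since it separates $Y$ it has slope $d$.

By (F4), each $X\cap H_i$ is a genus two handlebody, and the annulus $T\cap H_i$ is boundary compressible in $H_i$. This annulus winds twice around the solid torus $Y\cap H_i$, so the boundary compressing disk lies in $X\cap H_i$. Attaching a 2-handle to $X\cap H_i$ along $T\cap H_i$ therefore gives a solid torus. The two solid tori form a genus one splitting of the manifold obtained by $+1$ surgery on the figure-eight knot. But that manifold is the Brieskorn sphere $\Sigma(2,3,7)$, whose fundamental group is not cyclic. This contradiction completes the proof.
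\end{proof}

\end{document}
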